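\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hseq}{\hbar_{\mathrm{seq}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Barcode entropy of geodesic flows in higher dimensions}
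\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg, G\"urel and Mazzucchelli proved that the barcode entropy of a closed Riemannian surface equals its topological entropy. We show that this identity fails on every closed manifold of dimension at least four, and we prove a modified identity in all dimensions. Namely, the topological entropy of any geodesic flow is the largest exponential growth rate of the number of bars of subexponentially small size in the barcode of the space of paths between two points. No hyperbolicity is assumed. Our examples show that neither of the two modifications, paths in place of loops and shrinking bars in place of bars of fixed size, can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how the topological entropy $\htop$ of a geodesic flow can be recovered from the Morse theory of the energy functional in the absence of hyperbolicity. Our starting point is the work of Ginzburg, G\"urel and Mazzucchelli \cite{GGM}. They defined the \emph{barcode entropy} $\hbar$ of a closed Riemannian manifold $(M,g)$ by counting the bars of size at least $\eps$ in the barcode of the free loop space, and proved that
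\[
\htop(I)\leq\hbar\leq\htop
\]
for every \emph{hyperbolic} compact invariant set $I\subset SM$. On surfaces, hyperbolic sets carry all the entropy in the limit, and so $\hbar=\htop$. We ask whether this identity holds in higher dimensions and, if not, what replaces it.

The replacement involves two variations of the definition, both mentioned in \cite{GGM}. We use the space of paths from $p$ to $q$, and we let the threshold $\eps$ decay subexponentially with the length. This gives the \emph{relative sequential barcode entropy} $\hseq(p,q)$. Our first main result, Theorem~\ref{t:lower}, removes the hyperbolicity assumption from the lower bound: for \emph{every} compact invariant set $I$ there are $p,q$ with $\hseq(p,q)\geq\htop(I)$. Consequently, in every dimension,
\[
\htop=\max_{p,q\in M}\hseq(p,q).
\]
This is Corollary~\ref{c:identity}, which also contains a barcode version of Ma\~n\'e's formula \cite{Ma} for the topological entropy.

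Our second main result, Theorem~\ref{t:example}, shows that the original identity is false. Every closed manifold of dimension at least four carries metrics for which $\hbar/\htop$ is arbitrarily small. For the same metrics, either variation alone still detects only an arbitrarily small fraction of the entropy.

Let us place these results in context. Barcode entropy was introduced for Hamiltonian diffeomorphisms by \c{C}ineli, Ginzburg and G\"urel \cite{CGG1}, who also defined its sequential version and bounded it above by the topological entropy \cite{CGG2}. The results of \cite{GGM} were extended to Reeb flows in \cite{FLS,CGGM1}. In the relative setting, upper bounds were obtained in \cite{CGG1,Fe1,CGG3}. The closest predecessors of Theorem~\ref{t:lower} are the relative lower bounds of Meiwes \cite{Me} and Fernandes \cite{Fe2}. These count bars of fixed size, but require a hyperbolic set. To our knowledge, the known identities between barcode entropy and topological entropy for general systems are confined to surface maps and three-dimensional flows; see the survey \cite{CGGM2}.

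The closest predecessor of Theorem~\ref{t:example} is due to \c{C}ineli \cite{Ci}, who found Hamiltonian diffeomorphisms with zero barcode entropy and positive topological entropy. His construction rests on Zehnder's irrational, non-exact symplectic tori. We are not aware of an earlier example with $\hbar<\htop$ among geodesic flows, or among Reeb flows.

The proof of Theorem~\ref{t:lower} does not use a crossing energy bound. We show that, along a typical geodesic segment of length $T$, the Jacobi operator has no eigenvalue exponentially close to zero. This follows from the Oseledets theorem and an averaging argument in the spirit of Wegner's estimate for random Schr\"odinger operators \cite{We}. Katok's entropy formula \cite{Ka} provides many such segments, and they produce bars of size $e^{-o(T)}$. For Theorem~\ref{t:example}, we put the entropy in a semi-stable trapped set, which an arbitrarily small perturbation destroys. Trapped sets of this kind occur in Reeb dynamics in \cite{GRZ}. The main difficulty is to prevent closed geodesics from shadowing this set. We achieve this by forcing every geodesic that stays long near it to spend a much longer time in an almost flat region.

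\section{Main results}

\subsection{Barcodes for loops and paths}

Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\geq2$. We write $\phi_t\colon SM\to SM$ for the geodesic flow, $\pi\colon SM\to M$ for the base projection, and $\gamma_v(t)=\pi(\phi_t(v))$. The distances on $M$ and $SM$ are denoted by $d$ and $\tilde d$. Homology is taken over an arbitrary field $\F$, and all entropies are defined with the natural logarithm.

Let $\Lambda$ be the space of $W^{1,2}$-loops and $\Lambda^0$ the subspace of constant loops. Let $\Omega_{p,q}$ be the space of $W^{1,2}$-paths $[0,1]\to M$ from $p$ to $q$. Both spaces are filtered by the energy $\EE(\gamma)=\int_0^1|\dot\gamma|^2dt$, and the superscript $^{<c}$ denotes the sublevel set $\{\EE<c^2\}$. The persistence modules $H_*(\Lambda^{<c},\Lambda^0)$ and $H_*(\Omega_{p,q}^{<c})$ are q-tame, and hence have barcodes; see \cite[Sects.~3 and 4.4]{GGM} and \cite{CdSGO}. We denote by
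\[
b_{\eps,c}\qquad\text{and}\qquad b_{\eps,c}(p,q)
\]
the respective numbers of bars $[a,b)$ with $a\leq c$ and $b-a\geq\eps$. They are finite.

\begin{Definition}
The \emph{barcode entropy} and the \emph{sequential barcode entropy} are
\[
\hbar:=\lim_{\eps\to0^+}\limsup_{c\to\infty}\frac{\log^+ b_{\eps,c}}{c},
\qquad
\hseq:=\lim_{\eta\to0^+}\limsup_{c\to\infty}\frac{\log^+ b_{e^{-\eta c},c}}{c}.
\]
Their \emph{relative} versions $\hbar(p,q)$ and $\hseq(p,q)$ are defined in the same way from $b_{\eps,c}(p,q)$.
\end{Definition}

Clearly $\hbar\leq\hseq$ and $\hbar(p,q)\leq\hseq(p,q)$. By a diagonal argument, $\hseq$ is the supremum of the growth rates of $b_{\eps(c),c}$ over all thresholds $\eps(c)=e^{-o(c)}$. This is the form of the definition used in \cite{CGG2}.

\subsection{An identity in all dimensions}

We denote by $h_\mu$ the entropy of a $\phi_t$-invariant probability measure $\mu$, and set $S_\mu:=\pi(\supp\mu)$.

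\begin{maintheorem}\label{t:lower}
Let $\mu$ be any ergodic invariant probability measure of the geodesic flow of a closed Riemannian manifold. Then $\hseq(p,q)\geq h_\mu$ for all $(p,q)$ in a residual subset of $S_\mu\times S_\mu$. In particular, for every non-empty compact invariant set $I\subset SM$, there exist $p,q\in\pi(I)$ with $\hseq(p,q)\geq\htop(I)$.
\end{maintheorem}

\begin{maincor}\label{c:identity}
For every closed Riemannian manifold, every coefficient field and every $\eta>0$,
\[
\htop=\max_{p,q\in M}\hseq(p,q)
=\lim_{c\to\infty}\frac1c\log^+\!\int_{M\times M}b_{e^{-\eta c},c}(p,q)\,dp\,dq.
\]
\end{maincor}

\begin{rem}
Let $n_c(p,q)$ be the number of geodesics from $p$ to $q$ of length at most $c$. Ma\~n\'e \cite{Ma} proved that
\begin{equation}\label{e:Mane}
\htop=\lim_{c\to\infty}\frac1c\log\int_{M\times M}n_c(p,q)\,dp\,dq.
\end{equation}
Corollary~\ref{c:identity} says that the geodesics which survive exponentially small perturbations of the length functional already account for this growth. Some choice of $(p,q)$ is to be expected: even on $S^2$, the growth rate of $n_c(p,q)$ can be smaller than $\htop$ on a set of positive measure \cite{BuP}.
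\end{rem}

\subsection{Failure of the identity $\hbar=\htop$}

\begin{maintheorem}\label{t:example}
Let $M$ be any closed manifold of dimension $n\geq4$, and let $\kappa>0$. There is a smooth Riemannian metric on $M$ with $\htop>0$ such that, for every coefficient field,
\[
\hbar\leq\hseq\leq\kappa\,\htop
\qquad\text{and}\qquad
\sup_{p,q}\hbar(p,q)\leq\limsup_{c\to\infty}\frac1c\log^+\sup_{p,q}b_{c^{-2},c}(p,q)\leq\kappa\,\htop.
\]
\end{maintheorem}

\begin{rem}
The possibility that sequential and ordinary barcode entropy always agree was raised, in the Hamiltonian setting, in \cite{CGG2}. By Corollary~\ref{c:identity} and Theorem~\ref{t:example}, their relative versions for geodesic flows can differ.
\end{rem}

\begin{rem}
Two questions are left open. We do not know whether $\hbar=\htop$ when $\dim M=3$. Nor do we know whether a Riemannian metric can have $\hbar=0<\htop$.
\end{rem}

\subsection{Organization of the paper}

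Section~\ref{s:upper} collects upper bounds on the number of bars. In Section~\ref{s:lower} we derive Theorem~\ref{t:lower} and Corollary~\ref{c:identity} from Proposition~\ref{p:key}, which is proved in Section~\ref{s:gap}. Theorem~\ref{t:example} is proved in Section~\ref{s:example}. The letter $C$ denotes a large positive constant, which may change from line to line.

\section{Upper bounds on the number of bars}\label{s:upper}

This section contains quantitative forms of arguments from \cite{GGM,CGG2}. Throughout, $0<\eps\leq1\leq c$. The constants are uniform when $g$ varies in a smooth family with compact parameter space.

\subsection{Stability}

By the stability theorem \cite[Thm.~5.14]{CdSGO}, two $r$-interleaved q-tame modules have barcodes at bottleneck distance at most $r$. We use this in two ways.

First, suppose that $d(p,p')+d(q,q')<r$. Attaching minimizing segments and reparametrizing, as in \cite[Lemmas 4.2 and 4.3]{GGM}, interleaves the modules of $\Omega_{p,q}$ and $\Omega_{p',q'}$ with a shift smaller than $r$. Hence
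\begin{equation}\label{e:stab_points}
b_{\eps+2r,c}(p,q)\leq b_{\eps,c+r}(p',q').
\end{equation}
In particular, $b_{\eps,c}$ is upper semicontinuous on $M\times M$, and so it is measurable.

Second, suppose that $e^{-2r}g\leq g'\leq e^{2r}g$. Then the modules of $g$ and $g'$ are $r$-interleaved in the parameter $\log c$. Hence, both for loops and for paths,
\begin{equation}\label{e:stab_metric}
b_{\eps,c}(g)\leq b_{\eps/2,c+1}(g')\qquad\text{if } r\leq \eps/(20c).
\end{equation}

\subsection{Counting geodesics}

\begin{lem}\label{l:paths}
For all $p,q\in M$,
\[
b_{\eps,c}(p,q)\leq C\eps^{-2n}\int_{M\times M}n_{c+1}
\leq C\eps^{-2n}\,c\max_{v\in SM,\ 0\leq t\leq c+1}\|d\phi_t(v)\|^{n-1}.
\]
In particular, $\hseq(p,q)\leq\htop$.
\end{lem}

\begin{proof}
Almost every pair $(p',q')$ is non-conjugate. For such a pair $\EE$ is a Morse function on $\Omega_{p',q'}$, and at most $n_{c+1}(p',q')$ bars begin in $[0,c+1]$. By \eqref{e:stab_points}, $b_{\eps,c}(p,q)\leq n_{c+1}(p',q')$ if moreover $d(p,p')+d(q,q')<\eps/3$. Averaging over these pairs gives the first inequality. The second one is the area formula for the maps $(v,t)\mapsto\gamma_v(t)$ on $S_{p'}M\times[0,c+1]$. Finally, by the first inequality and \eqref{e:Mane}, the growth rate of $b_{e^{-\eta c},c}(p,q)$ is at most $\htop+2n\eta$.
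\end{proof}

For loops, only almost closed orbits matter.

\begin{lem}\label{l:loops}
There is an integer $m$, depending only on $M$, such that for $\eps\leq1/C$
\[
b_{\eps,c}\leq C\eps^{-m}\,c\,\sup\big\{\|d\phi_t(v)\|^{2n}\ \big|\ 0\leq t\leq c+1,\ \tilde d(v,\phi_t(v))\leq\eps\big\}.
\]
\end{lem}

\begin{proof}
Identify $TM$ with $T^*M$. We use the following facts from \cite[Lemmas 4.1, 4.3 and Sect.~4.3]{GGM}. There is a smooth family of diffeomorphisms $\psi_z$ of $M$, for $z$ near $0\in\R^m$, such that $\psi_0=\mathrm{id}$ and $z\mapsto\psi_z^*v\in T^*M$ is a submersion for every covector $v\neq0$. This property does not involve the metric. For almost every $z$ such that $\psi_z$ moves all points by less than $\eps/2$, the equation
\begin{equation}\label{e:twisted}
\psi_z^*\phi_t(v)=v,\qquad (v,t)\in SM\times(0,c+1),
\end{equation}
has at least $b_{\eps,c}$ solutions.

Let $B\subset\R^m$ be the ball of radius $\eps/C$ about the origin. If $C$ is large, the displacement condition holds for all $z\in B$, and every solution of \eqref{e:twisted} has $\tilde d(v,\phi_t(v))\leq\eps$. The solutions $(z,v,t)$ with $z\in B$ form an $m$-dimensional manifold $P$. The area formula for $P\to B$ gives $\vol(B)\,b_{\eps,c}\leq\vol(P)$.

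By the submersion property, the fibers of the projection $P\to SM\times(0,c+1)$ have volume at most $C$, and each unit tangent vector of the target lifts to a tangent vector of $P$ of norm at most $C\|d\phi_t(v)\|$. The target has dimension $2n$. By the coarea formula, $\vol(P)$ is at most $Cc$ times the supremum in the statement.
\end{proof}

\section{Lower bound on the sequential barcode entropy}\label{s:lower}

Let $\mu$ be an ergodic invariant probability measure of the geodesic flow. Fix $s\in(0,1]$ such that $\mu$ is ergodic for the map $\phi_s$. All but countably many $s$ have this property \cite{PS}. We postpone the proof of the next statement to Section~\ref{s:gap}.

\begin{prop}\label{p:key}
Given $\eta,\theta,a_0\in(0,1)$, the following holds for all sufficiently large $T\in s\N$. For every Borel set $A\subset SM$ with $\mu(A)\geq\theta$, there exist $v\in A$ and $a\in[0,a_0]$ such that
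\[
b_{e^{-\eta T},T+3}(p,q)\geq e^{(h_\mu-\eta)T}
\]
whenever $d(p,\gamma_v(-a))\leq e^{-\eta T}$ and $d(q,\gamma_v(T+a))\leq e^{-\eta T}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For $j\in\N$, consider the pairs $(p,q)\in S_\mu\times S_\mu$ such that
\[
b_{e^{-c/j},c}(p,q)\geq e^{(h_\mu-1/j)c}\quad\text{for some }c\geq j.
\]
Let $O_j$ be the interior of this set in $S_\mu\times S_\mu$. On $\bigcap_jO_j$ we have $\hseq(p,q)\geq h_\mu$, so it suffices to show that each $O_j$ is dense.

Let $U,V\subset M$ be open sets meeting $S_\mu$. Choose smaller open sets $U',V'$ meeting $S_\mu$, and $a_0\in(0,1)$, so that the closed $a_0$-neighborhoods of $U'$ and $V'$ lie in $U$ and $V$. Set
\[
A_T:=\supp\mu\cap\pi^{-1}(U')\cap\phi_{-T}(\pi^{-1}(V')).
\]
By ergodicity, the Ces\`aro means of $\mu(A_T)$, $T\in s\N$, have a positive limit. Thus there is $\theta>0$ with $\mu(A_T)\geq\theta$ for arbitrarily large $T\in s\N$. Apply Proposition~\ref{p:key} to $A_T$ with $\eta=1/(2j)$, and take $c=T+3$. For $T$ large, the pair $(\gamma_v(-a),\gamma_v(T+a))$ lies in $O_j\cap(U\times V)$.

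For the last assertion, recall Newhouse's theorem \cite{Ne} that $\mu\mapsto h_\mu$ is upper semicontinuous for $C^\infty$ systems. By the variational principle and the ergodic decomposition, $I$ therefore supports an ergodic measure with $h_\mu=\htop(I)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:identity}]
The first equality follows from Lemma~\ref{l:paths} and Theorem~\ref{t:lower} with $I=SM$. Since $b_{\eps,c}\leq n_c$ almost everywhere, \eqref{e:Mane} bounds the upper limit in the second equality by $\htop$.

For the lower limit, let $\mu$ be ergodic with $h_\mu=\htop$, and let $0<\eta'<\min\{\eta,1\}$. For $c$ large, pick $T\in s\N\cap[c-4,c-3]$. Proposition~\ref{p:key}, applied with $\eta'$ and $A=SM$, shows that the integral is at least $C^{-1}e^{-2n\eta'T}e^{(\htop-\eta')T}$. Let $c\to\infty$ and then $\eta'\to0$.
\end{proof}

\section{Spectral gap and persistence}\label{s:gap}

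Along a unit-speed geodesic segment $\gamma$, consider the Jacobi operator
\[
\xi\mapsto-\xi''-\mathrm{Rm}(\xi,\dot\gamma)\dot\gamma
\]
on vector fields vanishing at the endpoints. Let $\gap(\gamma)$ be the distance from $0$ to its spectrum.

\subsection{Typical segments have a subexponential gap}

\begin{lem}\label{l:gap}
For $\mu$-almost every $v$ and every $\sigma>0$, the Lebesgue measure of
\[
\big\{a\in[0,1]\ \big|\ \gap(\gamma_v|_{[-a,T+a]})< e^{-\sigma T}\big\}
\]
tends to $0$ as $T\to\infty$.
\end{lem}

\begin{proof}
We first show that eigenfunctions with small eigenvalue cannot be too small at both endpoints. In a parallel orthonormal frame along $\gamma_v$, write the Jacobi equation as a first order system for $w=(\xi,\xi')\in\R^{2n}$, with propagator $\Phi(t,t')$. By the Oseledets theorem (see, e.g., \cite{BaP}), for almost every $v$ there is a $\Phi$-invariant splitting $\R^{2n}=\bigoplus_iE_i(t)$ with the following properties. As $t\to\infty$, we have $|\Phi(t,0)w|=e^{\chi_it+o(t)}|w|$ uniformly for $w\in E_i(0)$, and the projections onto the $E_i(t)$ have norm $e^{o(t)}$.

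Let $P(t)$ be the projection onto the sum of the $E_i(t)$ with $\chi_i\leq0$, and set $B:=e^{\sigma T/3}$. For $T$ large and $t,t'\in[-1,T+1]$, we obtain
\[
\|\Phi(t,t')P(t')\|\leq B\ \text{ if }t\geq t',\qquad
\|\Phi(t,t')(1-P(t'))\|\leq B\ \text{ if }t\leq t'.
\]

Let $\xi$ be an $L^2$-normalized eigenfunction on $[-a,T+a]$ with eigenvalue $\lambda$, where $|\lambda|\leq e^{-\sigma T}$. Then $w=(\xi,\xi')$ solves the system with the forcing term $(0,-\lambda\xi)$. Apply variation of constants to $Pw$ from the left endpoint, and to $(1-P)w$ from the right endpoint. This gives
\[
\sup|w|\leq B\big(|\xi'(-a)|+|\xi'(T+a)|\big)+B(T+2)|\lambda|\sup|w|.
\]
For $T$ large, $B(T+2)|\lambda|\leq1/2$. Since $(T+2)\sup|w|^2\geq1$, it follows that
\begin{equation}\label{e:boundary}
|\xi'(-a)|^2+|\xi'(T+a)|^2\geq\frac1{8B^2(T+2)}.
\end{equation}

Now let $\lambda_1(a)\leq\lambda_2(a)\leq\dots$ be the eigenvalues on $[-a,T+a]$. By the min-max principle, each $\lambda_j$ is non-increasing, and hence differentiable almost everywhere. At a point $a$ of differentiability, Hadamard's formula
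\begin{equation}\label{e:Hadamard}
\lambda_j'(a)=-|\xi'(-a)|^2-|\xi'(T+a)|^2
\end{equation}
holds for some normalized eigenfunction $\xi$ of $\lambda_j(a)$. Indeed, take $a_k\to a$ with $a_k\neq a$, and normalized eigenfunctions $\xi_k$ of $\lambda_j(a_k)$, extended to $\R$ as solutions of their differential equations. A subsequence converges in $C^2_{\mathrm{loc}}$ to such a $\xi$. Green's identity reads
\[
(\lambda_j(a_k)-\lambda_j(a))\int_{-a}^{T+a}\langle\xi,\xi_k\rangle\,dt=\langle\xi',\xi_k\rangle\Big|_{-a}^{T+a}.
\]
Since $\xi_k$ vanishes at $-a_k$ and $T+a_k$, dividing by $a_k-a$ and passing to the limit gives \eqref{e:Hadamard}.

The integral of $|\lambda_j'|$ over the interval $\{a\mid|\lambda_j(a)|\leq e^{-\sigma T}\}$ is at most $2e^{-\sigma T}$. By \eqref{e:boundary} and \eqref{e:Hadamard}, this interval has length at most $16(T+2)e^{-\sigma T/3}$. Since the curvature is bounded, comparison with $-d^2/dt^2$ shows that it is non-empty for at most $CT$ indices $j$. The lemma follows.
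\end{proof}

\subsection{From gaps to bars}

\begin{lem}\label{l:bars}
For every $r>0$ there is $\alpha>0$, depending only on $r$ and $g$, with the following property. Let $T\geq2$ and $0<\lambda\leq1$. Let $\gamma_1,\dots,\gamma_N\colon[0,T]\to M$ be unit-speed geodesics at mutual $C^0$-distance at least $r$, such that
\[
\gap(\gamma_i)\geq\lambda,\qquad d(\gamma_i(0),p)\leq\alpha\lambda^3,\qquad d(\gamma_i(T),q)\leq\alpha\lambda^3.
\]
Then $b_{\alpha\lambda^3,T+1}(p,q)\geq N/2$.
\end{lem}

\begin{proof}
Parametrize the paths in $\Omega_{p,q}$ by $[0,T]$, and set $E(\gamma)=\int_0^T|\dot\gamma|^2dt$. Then
\[
X_x:=\{E<T+x\}=\Omega_{p,q}^{<c(x)},\qquad\text{where }c(x)=\sqrt{T^2+Tx}.
\]
All the constants below are independent of $T$, $\lambda$ and $i$.

For a vector field $\xi$ along $\gamma_i$, let $\|\xi\|^2=\int_0^T(|\xi|^2+|\xi'|^2)dt$, so that $\sup|\xi|\leq C\|\xi\|$. The integrand of $E(\exp\xi)$ is a quadratic polynomial in $\xi'$ whose coefficients are smooth in $(\dot\gamma_i,\xi)$. Its Taylor remainder after order two is thus $O(|\xi|(|\xi|^2+|\xi'|^2))$. Hence, for $\|\xi\|\leq1/C$,
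\begin{equation}\label{e:Taylor}
E(\exp\xi)=T+2\langle\xi,\dot\gamma_i\rangle\big|_0^T+\mathcal I(\xi)+O(\|\xi\|^3),
\end{equation}
where $\mathcal I(\xi)=\int_0^T(|\xi'|^2-\langle \mathrm{Rm}(\xi,\dot\gamma_i)\dot\gamma_i,\xi\rangle)dt$ is the index form.

Split the space of fields vanishing at the endpoints as $V_i^-\oplus V_i^+$, according to the sign of the eigenvalues. The space $V_i^-$ is finite-dimensional. Since $\|\xi\|^2\leq\mathcal I(\xi)+C\|\xi\|_{L^2}^2$, there is $C_1$ such that $\pm\mathcal I(\xi)\geq\lambda\|\xi\|^2/C_1$ on $V_i^\pm$.

Choose a field $\xi_0$ with $\|\xi_0\|\leq C\alpha\lambda^3$ such that $\exp\xi_0$ joins $p$ to $q$. Then $F_i(\xi):=\exp(\xi_0+\xi)$ is a chart of $\Omega_{p,q}$, defined near the origin of $V_i^-\oplus V_i^+$. Set $\varrho:=\alpha_1\lambda$ and $y:=\lambda\varrho^2/(10C_1)$. We choose first $\alpha_1$ and then $\alpha$ small. Then the sets $F_i(\{\|\xi\|<4\varrho\})$ are pairwise disjoint, $\alpha\lambda^3\leq y\leq1/4$, and \eqref{e:Taylor} gives
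\[
\pm\big(E(F_i(\xi))-T\big)>5y\,\|\xi\|^2/\varrho^2-y\qquad\text{for }\xi\in V_i^\pm,\ \|\xi\|\leq\varrho.
\]
Let $D_i^\pm$ be the image under $F_i$ of the closed $\varrho$-ball of $V_i^\pm$. We have
\[
D_i^-\subset X_y,\qquad\partial D_i^-\subset X_{-4y},\qquad D_i^+\cap X_{-y}=\varnothing,\qquad\partial D_i^+\cap X_{4y}=\varnothing.
\]

We claim that the homomorphism $\iota\colon H_*(X_y,X_{-4y})\to H_*(X_{4y},X_{-y})$ has rank at least $N$. The open set
\[
U_i:=X_{4y}\cap\big\{F_i(\xi^-+\xi^+)\ \big|\ \xi^\pm\in V_i^\pm,\ \|\xi^-\|<2\varrho,\ \|\xi^+\|<\varrho\big\}
\]
contains $D_i^-$ and the relatively closed set $D_i^+\cap X_{4y}$. Excision and the projection to $V_i^-$ yield a homomorphism
\[
H_*(X_{4y},X_{-y})\to H_*(X_{4y},X_{4y}\setminus D_i^+)\cong H_*(U_i,U_i\setminus D_i^+)\to H_*(V_i^-,V_i^-\setminus\{0\})\cong\F.
\]
It sends $\iota[D_i^-]$ to a generator, and $\iota[D_j^-]$ to zero for $j\neq i$. This proves the claim.

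Let $r_-$ and $r_+$ be the ranks of $H_*(X_{-4y})\to H_*(X_{-y})$ and $H_*(X_y)\to H_*(X_{4y})$. The classes in $H_*(X_y,X_{-4y})$ whose boundary vanishes in $H_*(X_{-y})$ form a subspace of codimension at most $r_-$. Their images in $H_*(X_y,X_{-y})$ come from $H_*(X_y)$, so their images under $\iota$ span a space of dimension at most $r_+$. Thus $N\leq r_-+r_+$. Since $1/3\leq c'(x)\leq1$ for $|x|\leq1$, each of $r_-$ and $r_+$ counts bars of size at least $y$ beginning below $T+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}

Set $\sigma:=\eta/(9n)$ and $\lambda:=e^{-\sigma T}$. Call $a\in[0,a_0]$ \emph{good} for $v$ if $\gap(\gamma_v|_{[-a,T+a]})\geq\lambda$. By Lemma~\ref{l:gap}, for $T$ large, the vectors $v$ whose good values have Lebesgue measure at least $a_0/2$ form a set of $\mu$-measure at least $1-\theta/2$. Let $A'$ be its intersection with $A$, so that $\mu(A')\geq\theta/2$.

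Apply Katok's entropy formula \cite[Thm.~1.1]{Ka} to the ergodic map $\phi_s$. It provides $r'>0$ such that, for all large $T\in s\N$, at least $e^{(h_\mu-\sigma)T}$ balls of radius $r'$ in the distance $\max_{0\leq t\leq T}\tilde d(\phi_t\,\cdot,\phi_t\,\cdot)$ are needed to cover a set of measure at least $\theta/2$. Hence $A'$ contains that many $r'$-separated vectors. By compactness, two unit-speed geodesics that are $C^0$-close on a time interval of length one have close velocities there. So the corresponding geodesics have mutual $C^0$-distance at least $r$ on $[0,T]$, where $r>0$ depends only on $r'$ and $g$.

By Fubini's theorem, some $a\in[0,a_0]$ is good for at least half of these vectors. Cover $M\times M$ by $C\lambda^{-8n}$ sets of diameter at most $\lambda^4$. One of them contains the endpoints $(\gamma_v(-a),\gamma_v(T+a))$ for
\[
N\geq C^{-1}e^{(h_\mu-(8n+1)\sigma)T}\geq2e^{(h_\mu-\eta)T}
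\]
of the vectors for which $a$ is good. Let $v$ be any of these vectors, and let $p,q$ be as in the statement. Since $e^{-\eta T}\leq\lambda^4$, the endpoints of all $N$ segments are within $2\lambda^4$ of $p$ and $q$. For $T$ large we have $2\lambda^4\leq\alpha\lambda^3$. Lemma~\ref{l:bars}, applied to these segments of length $T+2a\leq T+2$, completes the proof. \qed

\section{Metrics with small barcode entropy}\label{s:example}

Let $n\geq4$. The metrics of Theorem~\ref{t:example} consist of a trap of unit size, which carries the entropy, and an outer part of size $R\gg1$. We write $g^*$ for the quadratic form on covectors dual to a metric $g$, so that the geodesic flow is generated by the Hamiltonian $\frac12g^*$.

\subsection{The trap}

Fix a metric $k$ with $\htop(k)>0$ on $\Sigma:=S^{n-2}$. Such metrics exist on all closed manifolds of dimension at least two \cite{Co}. Set $K:=k^*$. Identify a \emph{band} around the equator of $S^{n-1}$ with $[-1,1]\times\Sigma$, and let $u$ be its first coordinate. Choose a metric $h$ on $S^{n-1}$ and a smooth fiberwise quadratic form $Q$ on $T^*S^{n-1}$, positive definite away from the equator, such that over the band
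\[
Q=p_u^2+u^2K,\qquad h^*=K+Q.
\]

For $\delta\in[0,1]$, we define a metric $g_\delta^{\mathrm{in}}=d\rho^2+h_\rho$ on $\R^n$ in polar coordinates. For $\rho\leq1$, let
\[
h_\rho=\rho^2\big((1-\beta(\rho))h_{\mathrm{round}}+\beta(\rho)h\big).
\]
Here $\beta$ takes values in $[0,1]$, vanishes near $0$, and equals $1$ near $1$. We take $|\rho\beta'|$ so small that $\partial_\rho h_\rho\geq h_\rho/\rho$. For $\rho\geq1$, let
\[
h_\rho^*=A(\rho)h^*+D(\rho)(Q+\delta h^*),
\]
where the smooth functions $A$ and $D$ are chosen as follows.
\begin{itemize}
\item $A(\rho)=\rho^{-2}$ outside a compact subset of $(1,3)$. Moreover, $A'<0$ except at $\rho=2$, where $A'(2)=0$ and $A'''(2)<0$.
\item $D$ is compactly supported in $(1,3)$, and $D'(2)<0$.
\end{itemize}
After multiplying $D$ by a small positive constant, the forms $h_\rho^*$ are positive definite. We then also have, for $0<\rho\leq3$ and uniformly in $\delta$,
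\begin{equation}\label{e:monotone}
-\partial_\rho h_\rho^*\geq C^{-1}\big(((\rho-2)^2+\delta)h_\rho^*+Q\big).
\end{equation}
Indeed, near $\rho=2$ both $-A'/(\rho-2)^2$ and $-D'$ have positive lower bounds. Elsewhere in $[1,3]$ the term $-A'h^*$ dominates, and for $\rho\leq1$ we have $-\partial_\rho h^*_\rho\geq h^*_\rho$.

For $\delta=0$, the set $\{\rho=2,\ p_\rho=u=p_u=0\}$ is invariant, and the flow on it is the geodesic flow of $k/A(2)$. Its topological entropy is
\begin{equation}\label{e:h0}
h_0:=\sqrt{A(2)}\,\htop(k)>0.
\end{equation}
For $\delta>0$ this invariant set disappears.

\begin{lem}\label{l:trap}
There are constants $C$ and $\tau_0$, independent of $\delta\in(0,1]$, such that every unit-speed geodesic $\R\to\R^n$ of $g^{\mathrm{in}}_\delta$ has the following properties.
\begin{itemize}
\item[(i)] The function $\rho(t)$ is convex, and the time $\tau$ spent in $\{\rho\leq3\}$ is at most $C\delta^{-1/4}$.
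\item[(ii)] If $\tau\geq\tau_0$, the geodesic stays over the band and in $\{\rho>1\}$. Along it, $K$ and $Q$ are constant, with $C^{-1}\leq K\leq C$ and $Q\leq C\tau^{-4}$. Moreover, $\ddot\rho\geq\delta/C$ while $\rho\leq3$.
\end{itemize}
\end{lem}

\begin{proof}
Geodesics through the origin are radial and have $\tau=6$. For all the others, $\ddot\rho=-\frac12\partial_\rho h_\rho^*\geq0$.

Suppose that $\rho\leq3$ on a time interval of finite length $\tau\geq24$. By convexity, $|\dot\rho|\leq12/\tau$ on the middle half $J$ of this interval. There $h_\rho^*=1-\dot\rho^2\geq3/4$, and \eqref{e:monotone} gives
\[
W:=(\rho-2)^2+\delta+Q\leq C\ddot\rho\qquad\text{on }J.
\]
Let $\varphi$ be a fixed bump function rescaled to have support in $J$. Then $\int\varphi^4\geq\tau/C$ and $|(\varphi^4)''|\leq C\tau^{-2}\varphi^2$. Integrating by parts and using the Cauchy--Schwarz inequality, we get
\[
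\int\varphi^4W\leq C\int(\varphi^4)''(\rho-2)\leq C\tau^{-3/2}\Big(\int\varphi^4W\Big)^{1/2}.
\]
Hence $\int\varphi^4W\leq C\tau^{-3}$, and $W\leq C\tau^{-4}$ at some time $t_1\in J$. In particular $\delta\leq C\tau^{-4}$, which proves (i).

At time $t_1$ we have $Q\leq C\tau^{-4}$ and $A(2)h^*=1+O(\tau^{-2})$. For $\tau$ large, this forces the geodesic to be over the interior of the band, with $A(2)K=1+O(\tau^{-2})$. Over the band and for $\rho\geq1$, the Hamiltonian is a function of $\rho,p_\rho,K,Q$, and $K$ Poisson commutes with $Q$. So $K$ and $Q$ are conserved there. The geodesic cannot reach $|u|=1$, since $u^2K\leq Q$. It cannot reach $\rho=1$ either, since this would require $A(1)K\leq1$, whereas $A(1)>A(2)$. The bound on $\ddot\rho$ now follows from \eqref{e:monotone}.
\end{proof}

\subsection{A ray that retains its neighbors}

By Lemma~\ref{l:trap}, a geodesic spending a long time $\tau$ in the trap leaves it within $O(\tau^{-2})$ of the hypersurface $\{u=0\}$. We want to keep it away for a time proportional to $\tau$. To this end, we deflect the meridians of a round sphere, in the manner of Gluck and Singer \cite{GS}.

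\begin{lem}\label{l:ray}
There exist a Riemannian closed $2$-disk $Z_0$ and a unit-speed geodesic $\sigma\colon[0,\infty)\to Z_0$ with the following properties, where $\Gamma_t$ denotes the closure of $\dot\sigma([t,\infty))$.
\begin{itemize}
\item[(i)] The ray $\sigma$ starts orthogonally to $\partial Z_0$, and the metric is round near $\sigma(0)$. For $t>0$, the set $\Gamma_t$ lies over the interior of $Z_0$.
\item[(ii)] $\Gamma_0\cap(-\Gamma_0)=\varnothing$.
\item[(iii)] For each neighborhood $\UU$ of $\Gamma_1$ there is $C$ such that the orbit of any unit vector within distance $\zeta\leq1/C$ of $\dot\sigma(1)$ stays in $\UU$ for a time at least $\zeta^{-1/2}/C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(r,\theta)$ be the colatitude and the longitude on $S^2$. Choose $\chi\geq0$ with support in $(1,2)$ and $\int\chi=1$. Choose $Y$ with support in $(-1,1)$ and $Y(\theta)=-\theta^4$ for $|\theta|\leq1/2$. Equip $S^2$ with the metric
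\[
dr^2+\sin^2r\,\big(d\theta-\chi(r)Y(\theta)dr\big)^2.
\]
Its dual is $(p_r+\chi YL)^2+L^2/\sin^2r$, where $L=p_\theta$. A unit-speed geodesic with small $L$ crosses the zone $1\leq r\leq2$ southward according to
\begin{equation}\label{e:zone}
\frac{d\theta}{dr}=\chi(r)Y(\theta)+f(r,L),\qquad\frac{dL}{dr}=-\chi(r)Y'(\theta)L,
\end{equation}
where $f(r,L)=L/(\sin r\sqrt{\sin^2r-L^2})$.

Let $\sigma$ start at $(r,\theta)=(1/2,1/2)$, heading south with $L=0$. Each southward crossing of the zone changes its longitude by the time-one map of $Y$. The northward crossings occur where $Y=0$. So the longitudes of the southward arcs decrease strictly from $1/2$ to $0$, and $\sigma$ converges to the closed geodesic $\{\theta=0,\pi\}$. The vectors of $\Gamma_0$ point south at longitudes in $[0,1/2]$ and north at longitudes in $\pi+[0,1/2]$. Over the poles they are limits of such vectors. This gives (ii). Let $Z_0$ be the complement of a small open round disk centered on the meridian behind $\sigma(0)$ and having $\sigma(0)$ on its boundary. This gives (i).

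For (iii), consider the return map $(\theta,L)\mapsto(\theta_+,L_+)$ of the section $\{r=1,\ \dot r>0\}$ near $(0,0)$. After crossing the zone, a geodesic follows a great circle of the round metric until it returns to the section. Since great circles close up, the solution of \eqref{e:zone} gives $L_+=L(2)$ and
\[
\theta_+=\theta+\int_1^2\Big(\chi(r)Y(\theta(r))+f(r,L(r))-f(r,L_+)\Big)dr.
\]
For small $\omega>0$, consider the sector $\mathcal S=\{0<\theta\leq\omega,\ |L|\leq\omega\theta\}$. For initial values in $\mathcal S$, we have $\theta(r)=\theta(1+O(\omega))$ and $L(r)=L(1+O(\theta^3))$. Therefore
\[
\theta_+=\theta-\theta^4(1+O(\omega)),\qquad L_+=L\big(1+4\theta^3(1+O(\omega))\big).
\]
Fix $\omega$ so small that the orbits starting in $\mathcal S$ stay in $\UU$ until their next return, and that on $\mathcal S$
\[
0<\theta_+<\theta,\qquad\theta_+^{-3}\leq\theta^{-3}+4,\qquad|L_+|\theta_+^5\leq|L|\theta^5.
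\]

After a fixed time, $\dot\sigma$ reaches the interior of $\mathcal S$. If $\zeta$ is small, an orbit starting $\zeta$-close to $\dot\sigma(1)$ follows it inside $\UU$, and reaches a point $(\theta_0,L_0)\in\mathcal S$ with $\theta_0\geq1/C$ and $|L_0|\leq C\zeta$. As long as the previous returns lie in $\mathcal S$, the $j$-th one satisfies
\[
|L_j|/\theta_j\leq|L_0|\theta_0^5\,\theta_j^{-6}\leq C\zeta(1+j)^2.
\]
By induction, the returns stay in $\mathcal S$ for $j\leq\zeta^{-1/2}/C$. Each return takes more than one unit of time, and (iii) follows.
\end{proof}

\subsection{The outer part}

Fix $o\in M$, and identify a punctured neighborhood of $o$ with $(0,7)\times S^{n-1}$, with radial coordinate $\rho$.

\begin{lem}\label{l:outer}
There exist a metric $g^{\mathrm{out}}$ on $M\setminus\{o\}$ equal to $d\rho^2+\rho^2h$ for $\rho\leq2$, a compact set $\TT$ of unit vectors with $\TT\cap(-\TT)=\varnothing$, and a constant $C$ with the following property. Suppose that a unit-speed geodesic starts at $\rho=1$, over the band, with
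\[
\dot\rho>0,\qquad K\leq1/C,\qquad|u|+|p_u|\leq\zeta\leq1/C.
\]
Then, up to time $\zeta^{-1/2}/C$, its velocity lies in $\TT$, and it does not re-enter $\{\rho\leq2\}$ after leaving this set.
\end{lem}

\begin{proof}
Let $Z=(0,7)\times(-1,1)$, with coordinates $(\rho,u)$, so that $Z\times\Sigma\subset M$. Embed $Z_0$ in $Z\cap\{\rho>3\}$ so that it meets the segment $(0,4]\times\{0\}$ only at $\sigma(0)=(4,0)$. Near this point, let $(\rho-4,u)$ be Fermi coordinates along $\sigma$. The metric of $Z_0$ is round there, and so it is invariant under $u\mapsto-u$. Using a partition of unity, choose a metric $g_Z$ and a function $w>0$ on $Z$ such that:
\begin{itemize}
\item $g_Z=d\rho^2+\rho^2du^2$ and $w=(1+u^2)/\rho^2$ for $\rho\leq5/2$;
\item on $Z_0$, the metric $g_Z$ is the one from Lemma~\ref{l:ray}, and $w$ is constant;
\item near $(0,4]\times\{0\}$, both $g_Z$ and $w$ are invariant under $u\mapsto-u$.
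\end{itemize}
The metric on $Z\times\Sigma$ dual to $g_Z^*+wK$ agrees with $d\rho^2+\rho^2h$ for $\rho\leq5/2$. Let $g^{\mathrm{out}}$ be equal to it near $\big(([1,4]\times\{0\})\cup Z_0\big)\times\Sigma$, equal to $d\rho^2+\rho^2h$ for $\rho\leq2$, and arbitrary elsewhere.

In the first of these regions $K$ is conserved, and geodesics project to the orbits of $\frac12(g_Z^*+wK)$ on $T^*Z$, with $K$ as a parameter. We take $K$ so small that $wK\leq1/2$ there. By symmetry, the orbit starting with $u=p_u=0$ runs along the segment $[1,4]\times\{0\}$ and enters $Z_0$. Over $Z_0$, the orbits are geodesics of $g_Z$ with speed between $1/2$ and $1$. So this orbit continues along $\sigma$, whatever the value of $K$.

Let $\Gamma$ be the union of $\Gamma_0$ and the forward unit tangent vectors of the segment. Then $\Gamma\cap(-\Gamma)=\varnothing$, and the same holds for a small compact neighborhood $\TT_Z$ of $\Gamma$. Let $\TT$ consist of the unit vectors whose $Z$-component has norm at least $1/2$ and direction in $\TT_Z$.

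Now consider an orbit starting with $|u|+|p_u|\leq\zeta$. By smooth dependence on initial conditions, uniformly in $K$, it follows the previous orbit until its direction is $C\zeta$-close to $\dot\sigma(1)$. We conclude by Lemma~\ref{l:ray}(iii), with $\UU\subset\TT_Z$ lying over the interior of $Z_0$.
\end{proof}

\subsection{Growth of Jacobi fields}

Let $R$ be large. After multiplying the coordinate $\rho$ by $R$, the metric $R^2g^{\mathrm{out}}$ equals $d\rho^2+\rho^2h$ for $\rho\leq2R$. Replacing it there by $g_\delta^{\mathrm{in}}$, we obtain a smooth metric $g_{R,\delta}$ on $M$. It depends on $\delta$ only in $\{\rho\leq3\}$. From now on, $C$ is independent of $R$ and $\delta$, while $C_R$ may depend on $R$ but not on $\delta$.

\begin{prop}\label{p:growth}
For $\delta\in(0,1]$, the geodesic flow of $g_{R,\delta}$ satisfies
\[
\log\|d\phi_T(v)\|\leq C\,\frac{\log R}R\,T+C_R+C\delta^{-1/4}\qquad\text{for all }v\in SM,\ T\geq0.
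\]
The term $C\delta^{-1/4}$ can be omitted if $\tilde d(v,\phi_T(v))\leq\delta/C_R$.
\end{prop}

\begin{proof}
Let $\ell=\max\{3,\rho\}$ on $\{\rho\leq R\}$, and $\ell=R$ elsewhere. This function is $1$-Lipschitz, and the curvature of $g_{R,\delta}$ is bounded by $C\ell^{-2}$. For a Jacobi field $\xi$ along $\gamma=\gamma_v$, the logarithmic derivative of $|\xi'|^2+\ell^{-2}|\xi|^2$ is therefore at most $C/\ell$. Hence
\begin{equation}\label{e:weight}
\log\|d\phi_T(v)\|\leq\log R+C\int_0^T\frac{dt}{\ell(\gamma(t))}.
\end{equation}

Call \emph{visit} a maximal interval of $\R$ on which $\gamma$ lies in $\{\rho\leq R\}$, and \emph{excursion} an interval between two consecutive visits. The times outside the visits contribute at most $T/R$ to the integral in \eqref{e:weight}.

Consider a visit during which $\gamma$ spends time $\tau\geq0$ in $\{\rho\leq3\}$. In the conical region $3\leq\rho\leq2R$ we have $(\rho^2)''=2$. So $\rho(t)\geq|t-t_*|$, for a suitable $t_*$, on each of the at most two arcs of the visit lying in this region. These arcs contribute at most $C\log R$, and the whole visit contributes at most $C(\log R+\tau)$.

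After the visit, $\rho$ increases from $R$ to $2R$, which takes time at least $R$. If $\tau\geq\tau_0$, Lemma~\ref{l:trap} shows that $K\leq C$ and $|u|+|p_u|\leq C\tau^{-2}$ at the end of the visit. Rescaling back to $g^{\mathrm{out}}$ divides $K$ by $R^2$ and $p_u$ by $R$. Thus, for $R$ and $\tau_0$ large, Lemma~\ref{l:outer} applies with $\zeta=C\tau^{-2}$. It applies to the reversed geodesic as well, and we obtain:
\begin{itemize}
\item[$(*)$] If $\tau\geq\tau_0$, then $\dot\gamma\in\TT$ for a time $R\tau/C$ after the visit, and $\dot\gamma\in-\TT$ for a time $R\tau/C$ before it. Within this whole period, $\gamma$ lies in $\{\rho\leq2R\}$ during a single interval.
\end{itemize}
Here $\TT$ is rescaled to consist of unit vectors. In all cases, an excursion adjacent to the visit has length at least $R(1+\tau)/C$.

Suppose that $[0,T]$ meets at least two visits. Each of them is adjacent to an excursion contained in $[0,T]$, and contributes at most $C(\log R)/R$ times the length of that excursion. Each excursion is used at most twice. So the integral in \eqref{e:weight} is at most $CT(\log R)/R$, and both assertions follow.

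Otherwise, the integral is at most $T/R+C\log R+\tau'$, where $\tau'$ is the time that $\gamma|_{[0,T]}$ spends in $\{\rho\leq3\}$. The first assertion follows from Lemma~\ref{l:trap}(i). For the second one, we may assume that $\tau'\geq\tau_0$, so that $(*)$ applies with some $\tau\geq\tau'$. If $T\geq R\tau/C$, then $\tau'\leq CT/R$ and we are done. If not, $[0,T]$ lies within the period described in $(*)$. We show that $\tilde d(v,\phi_T(v))>\delta/C_R$ in this case.
\begin{itemize}
\item If $\gamma(0)$ and $\gamma(T)$ both lie in $\{\rho\leq2R\}$, then so does $\gamma([0,T])$. By Lemma~\ref{l:trap}, $\dot\rho(T)-\dot\rho(0)\geq\tau_0\delta/C$. The function $\dot\rho$ is Lipschitz on the unit vectors over $\{1\leq\rho\leq2R\}$, and the bound follows.
\item If neither point lies in $\{\rho<R\}$, then $v\in-\TT$ and $\phi_T(v)\in\TT$. These compact sets are disjoint.
\item In the remaining case, $d(\gamma(0),\gamma(T))\geq R$. \qedhere
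\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{t:example}}

Let $g:=g_{R,0}$. By \eqref{e:h0}, we have $\htop(g)\geq h_0>0$ for every $R$. Moreover, $e^{-C\delta}g\leq g_{R,\delta}\leq e^{C\delta}g$. Given $0<\eps\leq1\leq c$, choose $\delta=\eps/(Cc)$ so that \eqref{e:stab_metric} applies with $g'=g_{R,\delta}$.

For loops, \eqref{e:stab_metric}, Lemma~\ref{l:loops} and the second assertion of Proposition~\ref{p:growth} give
\[
b_{\eps,c}(g)\leq b_{\delta/C_R,\,c+1}(g_{R,\delta})\leq C_R\,(c/\eps)^m\,c\,\exp\Big(C\,\frac{\log R}R\,c\Big).
\]
Taking $\eps=e^{-\eta c}$, and letting $c\to\infty$ and then $\eta\to0$, we obtain $\hseq(g)\leq C(\log R)/R$.

For paths, \eqref{e:stab_metric}, Lemma~\ref{l:paths} and the first assertion of Proposition~\ref{p:growth} give, for the metric $g$,
\[
\sup_{p,q}b_{\eps,c}(p,q)\leq C_R\,\eps^{-2n}\,c\,\exp\Big(C\,\frac{\log R}R\,c+C(c/\eps)^{1/4}\Big).
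\]
For $\eps=c^{-2}$ we have $(c/\eps)^{1/4}=o(c)$, so the exponential growth rate is again at most $C(\log R)/R$. It remains to choose $R$ so large that $C(\log R)/R\leq\kappa h_0$. \qed

\end{document}
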